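# Coexistence implies positive density in every dimension for a Poisson last passage percolation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider clusters competing in $\mathbb R^{1+d}$, $d\ge1$, through directed last passage percolation on weighted Poisson points with a quadratic cost. When the weights have a power tail of any sufficiently large index, we prove that almost surely every surviving cluster contains a cone and has a positive asymptotic density. The rescaled clusters converge to a tiling of $\mathbb R^d$ by compact sets, each of which is the closure of its interior and has a boundary of measure zero. The proof uses neither planarity nor exact solvability.

## 1 Introduction

In last passage percolation (LPP), the geodesics issued from the origin form a tree. The *cluster* of a vertex is the set of points whose geodesic goes through it. Clusters compete for space, and two questions arise. Can several of them survive together? Can a cluster survive while occupying a vanishing fraction of space?

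Coupier and Heinrich [13] answered both questions for three clusters in exponential LPP on $\mathbb N^2$. They found the coexistence probability $6-8\log2$, and showed that a surviving central cluster almost surely has positive density. Their proofs go through the multi-type TASEP, so they need both the plane and the exponential law.

The first question has robust answers elsewhere. For first passage percolation, coexistence has positive probability by the works of Häggström and Pemantle [18], Garet and Marchand [16] and Hoffman [19]. Gouéré [17] obtained territories of positive density with positive probability.

The second question is harder, since a thin cluster could follow an exceptional random direction. In the plane it is closely tied to the absence of three infinite geodesics with a common direction. This was proved by Coupier [11] for exponential LPP, by Busani [10] for the directed landscape, and recently in [22] for non-solvable planar corner growth models. Beyond the plane, Coupier, Flammant and Tran [12] proved that every infinite subtree of the *hyperbolic* radial spanning tree has a trace of positive measure at infinity. Their key estimate is specific to negative curvature. In Euclidean space, straightness is known for some trees (Howard and Newman [20], Garcia-Sanchez [15]), and Alexander [2] has studied coalescence under unproved hypotheses. These results do not exclude thin clusters. To our knowledge, this has not been done for any first or last passage model in a Euclidean space of dimension three or more.

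We do it here, in every dimension, for the Poisson model with quadratic cost. This is the weighted, multidimensional form of the model used by Bakhtin, Cator and Khanin [4] for the Burgers equation. Theorem 1 states that a surviving cluster contains a cone, and Theorem 2 describes the limiting partition. Both are unconditional for weights with a power tail, whose index may be arbitrarily large. For weights with all moments finite, they are conditional on a polynomial lower bound for the fluctuations. The lattice model is not treated.

The proof has three parts.

1. The fluctuation exponent is unknown, so we work with an intrinsic fluctuation scale. We obtain uniform estimates, with no logarithmic loss, on a positive fraction of all dyadic scales.
2. At such a scale, with high probability, every geodesic crossing a given box captures a whole ball. Otherwise it has a rival at each of $k$ successive times. A rival cannot follow it closely, because paths in a thin tube are poor. If all the rivals stray from it, they create $k$ independent near ties. For large $k$, a convexity estimate shows that no choice of endpoint achieves this.
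3. A ball grows into a cone with probability bounded below.

Several tools come from earlier work. Intrinsic scales and slab decompositions appear in Alexander [2], Basu, Sidoravicius and Sly [7], and Armstrong and Bou-Rabee [3]. The doubling argument in Lemma 6 follows [20]. Thin tubes are combined with the BK inequality by Basu, Hoffman and Sly [5], and the FKG inequality is used off a geodesic in [6]. Lemma 11 is a quantitative form of a classical fact on singular sets of convex functions [1]. The final appeal to Lévy's zero-one law is as in [12]. The main new step is the second one.

Section 2 defines the model and states the results. Section 3 builds the fluctuation scale. Section 4 describes geodesics at one scale. The longer proofs, including those of the theorems, are gathered in Section 5.

## 2 Coexistence results

Let $\Pi$ be a Poisson process of unit intensity on $\mathbb R\times\mathbb R^d$. Its points carry i.i.d. positive weights $\omega$, and we set $\omega=0$ off $\Pi$. The first coordinate is time, and $\mathcal F_t$ is the completed $\sigma$-field generated by the weighted points up to time $t$. We assume one of the following conditions, in which $G$ and $\mu$ are defined just below.

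**(P)** For some $\alpha\ge500d^2$ and $c,C>0$, we have $cu^{-\alpha}\le\mathbb P(\omega>u)\le Cu^{-\alpha}$ for all $u\ge1$.

**(L)** All moments of $\omega$ are finite, and for some $c>0$ we have $\mathbb E|G(0,0;n,0)-\mu n|\ge cn^c$ for all integers $n\ge1$.

A *path* is a continuous piecewise affine map $\pi:[a,b]\to\mathbb R^d$. Its value and the last passage time are
$$W(\pi)=\sum_{a<t\le b}\omega(t,\pi(t))-\int_a^b|\dot\pi|^2,\qquad G(a,x;b,y)=\sup_{\pi(a)=x,\ \pi(b)=y}W(\pi).$$
A maximizer is a *geodesic*.

We recall the greedy lattice animal bound [14]. For i.i.d. nonnegative variables on $\mathbb Z^{d+1}$ with $d+2$ moments, there is a constant $C$ such that a.s., for all large $k$, every connected set of $k$ sites containing $0$ has total at most $Ck$. The graph of a path of duration $t$ has length at most $t+(t\int|\dot\pi|^2)^{1/2}$. Hence a.s. geodesics exist between all points, and they are polygonal lines through points of $\Pi$. With superadditivity, it also follows that
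$$\mu=\lim_{t\to\infty}\mathbb EG(0,0;t,0)/t=\sup_t\mathbb EG(0,0;t,0)/t\in(0,\infty).$$

Two distinct chains from the origin to the same point of $\Pi$ a.s. have different values, since the difference is a nonconstant polynomial in the spatial positions. So the geodesics from the origin to the points of $\Pi$ with positive time are unique, and they form a tree.

For a vertex $v\in\Pi$ of this tree, the *cluster* $\mathcal C(v)$ is the set of points $(t,x)$ reached from the origin by a geodesic through $v$. Its section at time $t$ is $\mathcal C_t(v)\subset\mathbb R^d$. The cluster *survives* if these sections are nonempty for arbitrarily large $t$. A *cone of slope* $\theta$ is a set $\{(t,x):t\ge t_0,\ |x/t-\theta|<\rho\}$ with $t_0,\rho>0$.

**Theorem 1.** *Let $d\ge1$ and assume (P) or (L). Almost surely, every surviving cluster $\mathcal C(v)$ contains a cone, and*
$$\lim_{t\to\infty}t^{-d}\,\mathrm{Leb}(\mathcal C_t(v))\quad\text{exists and belongs to }(0,\infty).$$

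The *trace* $\Sigma(v)$ is the set of limit points of $x/t$ as $t\to\infty$ with $(t,x)\in\mathcal C(v)$. Let $\Sigma^\circ(v)$ be the open set of slopes of cones contained in $\mathcal C(v)$. An infinite branch $\gamma$ of the tree has *slope* $\theta$ if $\gamma(t)/t\to\theta$.

**Theorem 2.** *Under the same assumptions, the following hold almost surely.*

1. *Each trace $\Sigma(v)$ is compact, it is the closure of $\Sigma^\circ(v)$, and $\mathrm{Leb}(\Sigma(v)\setminus\Sigma^\circ(v))=0$. If $\mathcal C(v)$ survives, then $\mathcal C_t(v)/t\to\Sigma(v)$ in Hausdorff distance and in measure.*
2. *$\Sigma(v)$ is the set of slopes of the infinite branches through $v$.*
3. *The traces of the children of the origin cover $\mathbb R^d$, and their pairwise intersections have measure zero. In particular, infinitely many of these clusters coexist.*
4. *If $d=1$, no three infinite branches have the same slope.*

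Thus the thick trace property of [12] holds for this Euclidean tree in every dimension.

We use three standard tools for Poisson processes. The Harris inequality states that two decreasing events are positively correlated. The multivariate Mecke formula computes the mean of a sum over tuples of points; both are in [21]. The BK inequality [8] states that an increasing event in a bounded region occurs $k$ times on disjoint sets of points with probability at most the $k$-th power of its probability.

## 3 Fluctuation scales

### 3.1 Notation and units

Under (L), the upper bound in (P) holds for every $\alpha$. We then fix $\alpha\ge500d^2$ so large that the number $\chi$ below is smaller than the exponent in (L). In both cases set
$$\varepsilon=\frac1{100d},\quad p=\alpha-\frac d2,\quad \chi=\frac{d+2}{2p},\quad \kappa=\frac{\varepsilon\chi}2,\quad \nu=\frac12+3\varepsilon .$$
Then $\varepsilon p\ge4d$ and $\chi\le\varepsilon$. Constants $c,C$ never depend on the scale, and $B(R)$ is the closed ball of radius $R$ centred at $0$.

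The *excess* of a path on $[a,b]$ is $H(\pi)=W(\pi)-\mu(b-a)$. Put
$$H(a,x;b,y)=G(a,x;b,y)-\mu(b-a),\qquad F(a,x;b,y)=H(a,x;b,y)+\frac{|y-x|^2}{b-a}.$$
We abbreviate $h_t(x)=H(0,0;t,x)$, $F_t=F(0,0;t,0)$ and $\Delta(t)=-\mathbb EF_t\ge0$.

The law of $\Pi$ is invariant under translations, time reversal and the shears $(t,x)\mapsto(t,x-t\theta)$. These maps preserve geodesics and the law of the field $F$. Working *in the frame* $\theta$ means applying this shear. The excess $H_\theta$ in that frame is obtained by replacing $|\dot\pi|^2$ with $|\dot\pi-\theta|^2$. For a path of duration $\tau$ from $x$ to $y$,
$$H_{\theta'}(\pi)=H_\theta(\pi)+2(\theta'-\theta)\cdot(y-x-\tau\theta)-\tau|\theta'-\theta|^2.\tag{1}$$
In particular, $F=H_\theta(\gamma)$ when $\gamma$ is a geodesic and $\theta$ is the slope of its chord. We also write $D_\theta(\pi)=\sup_t|\pi(t)-\pi(a)-(t-a)\theta|$.

The scales $m,n$ always belong to $\{1,2,4,\dots\}$. Define
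$$s(n)=\max_{m\le n}(n/m)^\kappa\,\mathbb EF_m^-,\qquad w(n)=\sqrt{ns(n)}.$$
Here $s(1)>0$, because $F_1$ is not constant and has nonpositive mean. The functions $\Delta(t)$ and $\mathbb EF_t^-$ are subadditive, and $\mathbb E|F_t|\le2\mathbb EF_t^-\le2\mu t$. Using the binary expansion of $t$ for the last bound below, we get
$$2^\kappa s(n)\le s(2n)\le2s(n),\qquad \mathbb E|F_t|\le Cs(n)\quad(t\le10n).\tag{2}$$

In *$(m,T)$-units*, time is divided by $m$, space by $\sqrt{mT}$, and values by $T$. The quadratic cost keeps its form. When $T=s(m)$ we speak of *$m$-units*.

### 3.2 Uniform bounds in a slab

**Lemma 3.** *There is $C_0$ with the following property. Let $T\ge s(m)$. In $(m,T)$-units, let $X$ be the supremum of $H$ over paths with graph in $[0,8]\times B(2+\sqrt d)$. Then $\mathbb P(X>C_0)\le1/2$. Moreover $s(m)\ge cm^\chi$.*

*Proof.* By monotone approximation, we may restrict the endpoints to a finite deterministic set. Consider the first time $b$ at which one of these paths ends with excess above $u$, say at position $y$. The future of $b$ is independent of $\mathcal F_b$. So by (2), $H(b,y;9,0)\ge-C$ with conditional probability at least $1/2$.

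Now take the last endpoint $(a,x)$ such that $H(a,x;9,0)>u-C$, and extend backwards to $(-1,0)$ in the same way. This gives
$$\mathbb P(F_{10}>u-2C)\ge\tfrac14\mathbb P(X>u).$$
The first claim follows from (2) and Markov's inequality.

The second claim is immediate under (L). Under (P), note that $X$ is at least the largest weight inside the box. Hence $mw(m)^d\,\mathbb P(\omega>C_0s(m))\le C$, which gives $m^{1+d/2}\le Cs(m)^p$. ∎

**Lemma 4.** *Let $T\ge s(m)$ and $1\le K\le R$. Outside an event of probability at most*
$$CR^{2d}e^{-cK}+CR^d(T/m^\chi)^{-p},$$
*the following holds in $(m,T)$-units. For all $|\theta|\le R$ and all paths $\pi$ in $[0,8]\times B(R)$,*
$$H_\theta(\pi)\le34K^2-D_\theta(\pi).$$

*Proof.* Consider the tubes of radius $2+\sqrt d$ around the lines $z+t\theta''$, $0\le t\le8$, with $z,\theta''\in\mathbb Z^d\cap B(CR)$. The second term in the statement bounds the probability that one of them contains a weight larger than $1$.

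If all weights are at most $1$, a path with excess above $k(C_0+1)$ contains $k$ consecutive pieces with excess above $C_0$. By Lemma 3 and the BK inequality, a given tube contains such pieces, in its own frame, with probability at most $2^{-k}$. We take a union bound, round slopes to $\mathbb Z^d$ and use (1). Outside the announced event,
$$H_{\theta'}(\sigma)\le K\tag{3}$$
for all $|\theta'|\le3R$ and all paths $\sigma$ in $[0,8]\times B(R)$ of duration at most $1$ with $D_{\theta'}(\sigma)\le2$.

Cut $\pi$ each time it has moved a distance $1$ in the frame $\theta$, or a time $1/(2K)$ has elapsed, since the previous cut. Let $N$ pieces end in the first way. Such a piece has a unit displacement $e$ in the frame $\theta$. Applying (1) and (3) with $\theta'=\theta+2Ke$ shows that it has $H_\theta\le K-4K+2K=-K$.

There are at most $16K+1$ other pieces, each with $H_\theta\le K$. Since $D_\theta(\pi)\le N+16K+1$, we obtain $H_\theta(\pi)\le2K(16K+1)-KD_\theta(\pi)$. ∎

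Let $Z(m)$ be the supremum of $F^-(a,x;b,y)$ over $0\le a$, $a+m\le b\le8m$ and $x,y\in B(w(m))$. For $A\ge1$, the same supremum over $x,y\in B(Aw(m))$ is bounded by the maximum of $CA^{2d}$ translated and sheared copies of $Z(m)$.

Let $\mathcal E(m,T)$ be the following event, written in $(m,T)$-units. For all $0\le a$, $a+1\le b\le8$ and $x,y\in\mathbb R^d$,
$$|F(a,x;b,y)|\le(1+|x|+|y|)^\varepsilon,$$
and every geodesic between these points stays within distance $(1+|x|+|y|)^\varepsilon$ of its chord. This event increases with $T$.

**Proposition 5.** *For every $q\ge1$, every $m$ and every $T\ge s(m)$,*
$$\|Z(m)\|_q\le C_qs(m),\qquad \mathbb P(\mathcal E(m,T)^c)\le C_q\big(T/s(m)\big)^{-q}+C\big(T/m^\chi\big)^{-(p-1)}.$$

The proof is in Section 5.1. Let $\xi(m)$ be the least $\lambda\ge1$ for which $\mathcal E(m,\lambda s(m))$ holds. By Proposition 5 and Lemma 3, its moments of order less than $p-1$ are bounded uniformly in $m$.

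### 3.3 Regular scales

The next two lemmas are proved in Section 5.2.

**Lemma 6.** *For $m\le n$, we have $s(n)\le C(n/m)^\nu s(m)$.*

Given a constant $C_*$, call $n$ *regular* if $s(m)\le C_*(m/n)^{2\kappa}s(n)$ for all $m\le n$.

**Lemma 7.** *The constant $C_*$ can be chosen so that the following hold.*

(a) *For all large $J$, the scale $2^j$ is regular for at least $(d+1.7)J/p$ integers $j\le J$.*

(b) *If $n$ is regular and $L\le n$ is a scale, there is a scale $m\in[cL^{-1/\kappa}n,\ n/L]$ such that $\Delta(m)\ge cs(m)$.*

## 4 Geodesics at one scale

### 4.1 Good scales and straightness

For $i,j\ge0$, set $T_{ij}=Ks(2^j)2^{(1-\varepsilon)|i-j|}$. Let $\mathcal E_{ij}$ be the event $\mathcal E(2^i,T_{ij})$, translated in time to the slab $[2^i-1,\ 9\cdot2^i-1]$. Say that $j$ is *$K$-good* if $\mathcal E_{ij}$ holds for all $i\ge0$.

By Lemmas 6 and 3,
$$T_{ij}/s(2^i)\ge cK2^{|i-j|/4},\qquad T_{ij}/2^{i\chi}\ge cK2^{(1-2\varepsilon)|i-j|}.$$
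So for large $K$, Proposition 5 gives
$$\mathbb P(\mathcal E_{ij}^c)\le\eta_K\,2^{-(1-3\varepsilon)p|i-j|},\qquad\text{where }\eta_K\to0\text{ as }K\to\infty.\tag{4}$$
In particular, $j$ is $K$-good with probability tending to $1$ as $K\to\infty$, uniformly in $j$.

**Lemma 8.** *Let $j\ge2$ be $K$-good, and use $2^j$-units.*

(a) *Every geodesic $\gamma$ from the origin to a point $(t,x)$ with $t\ge1$ satisfies*
$$|\gamma(u)-ux/t|\le C_K(1+|x|/t)^\varepsilon(1+u),\qquad0\le u\le t.$$

(b) *For $t\in[1,3/2]$, $x_0\in B(R)$ and $x\in\mathbb R^d$,*
$$h_t(x)\le h_t(x_0)+C_{K,R}-|x-x_0|^2/4 .$$

*Proof.* (a) Put $n_i=2^{i-j}$ and $\Theta=\sup_u|\gamma(u)|/(1+u)$. Subdivide $[0,t]$ at $n_0,\dots,n_I$, where $2n_I\le t<4n_I$. Each union of two adjacent intervals is controlled by an event $\mathcal E_{ij}$ with $n_i$ comparable to its length. Each $i$ is used at most twice.

The spatial unit of $\mathcal E_{ij}$ is $\sqrt K\,2^{-\varepsilon|i-j|/2}\max(1,n_i)$. So on this union, $\gamma$ is within
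$$\delta_i=C_K(1+\Theta)^\varepsilon\,2^{-\varepsilon|i-j|/4}\max(1,n_i)$$
of its chord. Hence the polygonal interpolation of $\gamma$ has a velocity jump at most $C\delta_i/n_i$ at the middle node.

A jump of size $1$ at a node $u'$ contributes at most $\min(u,u')$ to the distance between the interpolation and $ux/t$ at time $u$. Summing over $i$, and adding the distance from $\gamma$ to its interpolation, gives
$$|\gamma(u)-ux/t|\le C_K(1+\Theta)^\varepsilon(1+u).$$
This implies $1+\Theta\le C_K(1+|x|/t)$, and (a) follows.

(b) By (a), a geodesic to $(t,x)$ is at time $1/4$ at a point $y=x/(4t)+O((1+|x|)^\varepsilon)$. We compare with the path to $(t,x_0)$ through $(1/4,y)$. By $\mathcal E_{j-2,j}$,
$$h_t(x)-h_t(x_0)\le\frac{|y-x_0|^2-|y-x|^2}{t-1/4}+O\big((1+|x|)^\varepsilon\big)\le-\tfrac25|x|^2+O\big((1+|x|)^{1+\varepsilon}\big).\qquad∎$$

### 4.2 Thin tubes and near ties

The remaining statements of Section 4 are in $n$-units. Put $\beta=\kappa/5$, and let $\tau(r)$ be the power of two in $[\sqrt r,2\sqrt r)$.

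**Lemma 9.** *Fix $R\ge1$ and $\eta>0$. If $r$ is small enough and then $n$ is large enough, the following has probability at least $1-\eta$ for any given time $t$. Every path on $[t-\tau(r),t]$ inside $B(R)$ can be modified so as to move its final point by any vector of length at most $r$, keeping its initial point and losing at most $r^\beta$. By time reversal, the same holds for moving initial points.*

*Proof.* Write $\tau=\tau(r)$. Apply Lemma 4 with $m=\tau n$, $T=\tau^\kappa s(n)$, $K=\tau^{-\kappa/4}$ and radius $2R\tau^{-(1+\kappa)/2}$. The error probability is $o(1)+O(\tau^{1-\kappa\alpha})$, which tends to $0$ with $r$ since $\kappa\alpha<1/2$. Outside this event, every path in question from $x$ to $y$ has excess at most $34\tau^{\kappa/2}-|y-x|^2/\tau$.

Next apply Proposition 5, with $q$ large, to polynomially many (in $1/\tau$) copies of $Z(\tau n)$. With probability tending to $1$, we have $F(t-\tau,x;t,y')\ge-\tau^{\kappa/2}$ for all $x,y'\in B(R+1)$.

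Replacing the path by a geodesic to $y'$ thus loses at most $35\tau^{\kappa/2}+CRr/\tau$. This is at most $r^\beta$ for small $r$. ∎

**Lemma 10.** *Fix a power of two $\tau\le1$ and $K,R,\eta>0$. There are $M\in\mathbb N$ and $\rho,c_1>0$ such that the following hold for all large regular $n$.*

(a) *For any $x_0,\dots,x_M\in\mathbb R^d$, the probability that some path on $[0,\tau]$ has $H(\pi)\ge-K$ and $|\pi(i\tau/M)-x_i|\le\rho$ for all $i$ is at most $\eta$.*

(b) *With probability at least $c_1$, no path on $[0,\tau]$ inside $B(R)$ has $H(\pi)\ge-K$.*

*Proof.* Take $m$ from Lemma 7(b), with $L$ large, and set $N=\tau n/m\in[\tau L,\ CL^{1/\kappa}]$. In $m$-units, let $Y=\sup_{x,y\in B(r)}F(0,x;1,y)$. For $r\le1$ we have $|Y|\le2\xi(m)$, and the geodesics involved stay in a fixed large ball with high probability. Lemma 9, applied at both ends, therefore gives
$$\mathbb EY\le\mathbb EF_1+c/2\le-c/2$$
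for a fixed small $r$ and all large $m$. Here $c$ is the constant of Lemma 7(b).

Let $M\ge CL^{1/\kappa}$ be a power of two, and choose $\rho=\rho(L)$ so that $\rho w(n)\le rw(m)$. In $m$-units, the excess of any path satisfying the constraints in (a) is at most a sum of $N$ independent sheared copies of $Y$. By Lemma 6, the threshold $-K$ becomes at least $-CK(N/\tau)^\nu\ge-cN/4$ in these units. Chebyshev's inequality bounds the probability by $C/N$, which proves (a).

For (b), use (a) with $\eta=1/2$. A bounded number of tubes covers all paths in $B(R)$, and the Harris inequality applies. ∎

For the next lemma, fix times $u_1,\dots,u_k\in[1,3/2]$ and unit vectors $e_1,\dots,e_k$. Let $g_l$ be the path on $[1,2]$ that vanishes on $[1,u_l]$, equals $(t-u_l)e_l$ on $[u_l,7/4]$, and returns affinely to $0$ at time $2$. Define $\ell(\pi)\in\mathbb R^k$ by
$$\ell_l(\pi)=2\int_1^2\dot g_l\cdot\dot\pi .$$
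If $\pi$ and $\pi'$ agree at times $7/4$ and $2$, then
$$\ell_l(\pi)-\ell_l(\pi')=-2e_l\cdot(\pi(u_l)-\pi'(u_l)).\tag{5}$$

Fix also $z\in\mathbb R^d$ and a deterministic function $h$ on $B(R)$. Among the paths from $\{1\}\times B(R)$ to $(2,z)$, call *$\delta$-optimal* those that maximize $\Phi(\pi)=h(\pi(1))+H(\pi)$ up to $\delta$.

**Lemma 11.** *Consider the event that there are $k+1$ $\delta$-optimal paths whose images under $\ell$ have norm at most $A$ and span a simplex containing a ball of radius $2\rho$. Its probability is at most $C(k,A,\rho)\,\delta^k$.*

*Proof.* For $f$ in the unit ball of $\mathbb R^k$, put $g_f=\sum_lf_lg_l$. The image $\Pi^f$ of $\Pi$ under $(t,x)\mapsto(t,x+g_f(t))$ has the law of $\Pi$. The value of $\Phi$ at $\pi+g_f$ in $\Pi^f$ is $\Phi(\pi)-f\cdot\ell(\pi)$, plus a constant.

So if the event holds for $\Pi^f$, some $\delta$-maximizers of $\Phi-f\cdot\ell$ span a simplex $S_f$ that lies within distance $A+C$ of $0$ and contains a ball of radius $2\rho$. For two such parameters $f,f'$, adding the optimality inequalities gives
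$$(f-f')\cdot(y-y')\le2\delta\qquad(y\in S_f,\ y'\in S_{f'}).$$
If the two centres are within distance $\rho$, the simplices share a ball of radius $\rho$, and then $|f-f'|\le\delta/\rho$.

The set of such $f$ is therefore covered by a bounded number of balls of radius $\delta/\rho$. Fubini's theorem finishes the proof. ∎

### 4.3 From a geodesic to a ball

From now on $k$ is a power of two with $k\beta>d$, and $t_l=1+l/(2k)$.

**Proposition 12.** *Fix $R\ge1$ and $\eta>0$. There is $r\in(0,1)$ such that, for every large regular $n$, some event $\mathcal G\in\mathcal F_2$ with $\mathbb P(\mathcal G\mid\mathcal F_1)\ge1-\eta$ has the following property.*

*On $\mathcal G$, let $\gamma$ be any geodesic from the origin to time $2$ that stays in $B(R)$ from time $1$ on. Then there is $l\in\{1,\dots,k\}$ such that every geodesic from the origin to $\{t_l\}\times(\gamma(t_l)+B(r))$ that stays in $B(R)$ from time $1$ on shares a point of $\Pi$ with $\gamma$ after time $1$.*

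The statement covers all geodesics at once, including those with exceptional endpoints. It is proved in Section 5.3.

### 4.4 From a ball to a cone

**Proposition 13.** *Fix $K,r>0$. There is $c_2>0$ such that, for every large regular $n$, some event of probability at least $c_2$, depending only on positive times, has the following property.*

*On this event, let $h$ satisfy $h(x)\le h(0)+K-|x|^2/4$ for all $x$. Let $z=(t,x')$ with $t\ge3$ and $|x'|\le2t$. Then every maximizer of $x\mapsto h(x)+H(0,x;z)$ lies in $B(r)$.*

This is proved in Section 5.4.

## 5 Proofs

### 5.1 Proof of Proposition 5

*Step 1: upper bounds at all distances.* We may assume that $\lambda=T/s(m)$ is large. Use $(m,T)$-units. For $l\ge0$, put
$$K_l=(\lambda2^l)^{1/(8p)},\qquad \tau_l=140^{-2}\,2^{\varepsilon l}K_l^{-4}.$$
The sequence $\tau_l$ increases, and $\lambda\tau_l\ge c(\lambda2^{\varepsilon l})^{1/2}\ge1$. Apply Lemma 4 at level $\tau_lT$, with $K_l$ and radius $2^{l+1}/\sqrt{\tau_l}$. It gives
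$$H_\theta(\pi)\le34K_l^2\tau_l-\sqrt{\tau_l}\,D_\theta(\pi)\tag{6}$$
for all $l$, all $|\theta|\le2^{l+1}$ and all paths in $[0,8]\times B(2^l)$. The total error probability is at most
$$C_q\lambda^{-q}+C\lambda(T/m^\chi)^{-p}\sum_l2^{(d+1-\varepsilon p)l}.$$
This has the required form, because $\lambda\le CT/m^\chi$.

Assume (6), and consider a geodesic from $(a,x)$ to $(b,y)$ in the slab, with $x=y$ or $b-a\ge1$. Let $l\ge0$ be minimal such that it stays in $B(2^l)$, and suppose that
$$F(a,x;b,y)\ge-\tau_l.\tag{7}$$
Take for $\theta$ the slope of the chord. Then (6) shows that $|F|$ and $D_\theta$ are at most $2^{\varepsilon l}/4$. Minimality of $l$ now forces $2^l\le4(1+|x|+|y|)$. So both bounds in the definition of $\mathcal E(m,T)$ hold for this geodesic.

*Step 2: the bound on $Z$.* Take $\lambda=\lambda_0$, a large constant, and $x=y=0$. For fixed $a<b$ in $[0,8m]$, (7) has probability at least $3/4$ by (2), and so has (6). Hence, in the original units, with probability at least $1/2$ some path from $(a,0)$ to $(b,0)$ stays in $B(\sqrt{\lambda_0}\,w(m))$ and has excess at least $-\lambda_0s(m)$. Call this corridor *open*. Its translates to the points $x_i=3i\sqrt{\lambda_0}\,w(m)e$, for $i\ge1$ and a fixed unit vector $e$, are open independently.

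Fix a power of two $\eta$ with $\eta^\kappa\le1/8$, and let $m'=\eta m\ge1$. Given $a,b$ as in the definition of $Z(m)$, choose multiples $a',b'$ of $m'$ with $a'-a$ and $b-b'$ in $[m',2m']$. Go from $(a,x)$ to the first open corridor on $[a',b']$, cross it, and go on to $(b,y)$.

The index $i$ of this corridor has a geometric tail and is independent of $\Pi$ outside $(a',b']$. The quadratic terms of the two connections are at most $Ci^2s(m)/\eta$. For given $a',b',i$, each connection is controlled by $C(i/\eta)^{2d}$ copies of $Z(m')$. There are at most $C\eta^{-2}$ pairs $(a',b')$, so
$$\|Z(m)\|_q\le C_qs(m)+2\big(C\eta^{-2d-2}\big)^{1/q}\|Z(\eta m)\|_q,$$
where $C$ does not depend on $q$. For large $q$ the last prefactor is at most $4$, while $s(\eta m)\le s(m)/8$. Since $Z(m)\le8\mu m$, induction gives $\|Z(m)\|_q\le C_qs(m)$.

*Step 3: conclusion.* Return to a general $\lambda$. By Step 2, the probability that (7) fails for some $l$, some $x,y\in B(2^l)$ and some $b-a\ge1$ is at most
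$$\sum_lC_{q'}(2^l\sqrt\lambda)^{2d}(\lambda\tau_l)^{-q'}.$$
This is at most $C_q\lambda^{-q}$ when $q'$ is large. Step 1 then applies to every geodesic in the definition of $\mathcal E(m,T)$. ∎

### 5.2 Proofs of Lemmas 6 and 7

*Proof of Lemma 6.* Use $m$-units, and put $q=d/\varepsilon$. Let $\xi_i\ge1$ be minimal such that $|F(i-1,x;i,y)|\le\xi_i(1+|x|+|y|)^\varepsilon$ for all $x,y$. These variables are i.i.d., with bounded moments of order $2q$. For an integer $M\ge1$, let $\Xi=\xi_1+\dots+\xi_M$ and
$$Y=\sup_{|x|\le\sqrt d}F(0,0;M,x)=\sup\Big\{\sum_{i=1}^M\big[F(i-1,x_{i-1};i,x_i)-|x_i-x_{i-1}|^2\big]+\frac{|x_M|^2}M\Big\}.$$
The last supremum is over chains with $x_0=0$ and $|x_M|\le\sqrt d$.

If a chain does at least as well as the zero chain, then $r=\max|x_i|$ satisfies $r^2/M\le C\Xi(1+2r)^\varepsilon$. So $1+2r\le C\Xi^2$. Resampling the $i$-th slab therefore changes $Y$ by at most $C(\xi_i+\xi_i')(\Xi+\xi_i')^{2\varepsilon}$, where $\xi'_i$ belongs to the new slab. This has $L^q$ norm at most $CM^{2\varepsilon}$. Burkholder's inequality gives the first bound below, and the second is proved in the same way:
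$$\|Y-\mathbb EY\|_q\le CM^{1/2+2\varepsilon},\qquad\|F_M-\mathbb EF_M\|_q\le CM^{1/2+2\varepsilon}.\tag{8}$$

For $z\in\mathbb Z^d$, define $Y_z$ like $Y$, with $|x-z|\le\sqrt d$. It has the law of $Y$. Let $V=\sup_z(Y_z-\mathbb EY-|z|^2/(2M))$. By (8) and a union bound,
$$\mathbb P(V>u)\le CM^{q(1/2+2\varepsilon)}(uM)^{d/2}u^{-q}\qquad(u\ge1).$$
Integrating from $M^\nu$ and using $\varepsilon q=d$ gives $\mathbb EV^+\le CM^\nu$.

Now $F_{2M}=\sup_x[F(0,0;M,x)+F(M,x;2M,0)-2|x|^2/M]$. With time reversal, this yields $\mathbb EF_{2M}\le2\mathbb EY+CM^\nu$. Also $F_{M+1}\ge Y-C\xi_{M+1}$. Hence
$$\Delta(M+1)\le\tfrac12\Delta(2M)+CM^\nu.$$
For $N\ge3$, iterate this along the arguments $2^i(N-2)+2$, and use $\Delta(t)=o(t)$. We get $\Delta(N)\le CN^\nu$. With (8), this gives $\mathbb EF_N^-\le CN^\nu$. The lemma follows from the definition of $s$, since $\kappa<\nu$. ∎

*Proof of Lemma 7(a).* Let $\sigma_j=\log_2s(2^j)-2\kappa j$. Then $|\sigma_{j+1}-\sigma_j|\le1$, and $\sigma_j\ge(1-\varepsilon)\chi j-C$ by Lemma 3. By Lemma 6, there is an integer $L_0$ such that $\sigma$ increases by at most $(\nu+\varepsilon)L_0$ in any $L_0$ or fewer steps.

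Split the indices into blocks of length $L_0$. If the running maximum of $\sigma$ increases in a block, all indices of that block are regular with $C_*=4^{L_0}$. Each such block raises the running maximum by at most $(\nu+\varepsilon)L_0$. So the regular indices have lower density at least
$$\frac{(1-\varepsilon)\chi}{\nu+\varepsilon}\ge\frac{(1-9\varepsilon)(d+2)}p>\frac{d+1.7}p.\qquad∎$$

*Proof of Lemma 7(b).* Let $m$ attain the maximum defining $s(n/L)$. Then $s(m)=\mathbb EF_m^-$, and
$$s(n)/L\le s(n/L)\le(n/m)^\kappa s(m)\le C_*(m/n)^\kappa s(n).$$
This gives the lower bound on $m$.

Use $m$-units, and write $F=F_1$ and $\Delta=\Delta(1)$, so that $\mathbb EF^-=1$. Let $\tilde F$ be the maximum of $-R$ and the best excess of a path from $(0,0)$ to $(1,0)$ inside $B(R)$. Then $|F-\tilde F|\le2\xi(m)\mathbf 1\{\xi(m)>R\}$. So $\mathbb E|F-\tilde F|\le1/8$ for a large constant $R$.

Let $F',\tilde F'$ be the translates of $F,\tilde F$ by a spatial vector of length $3R$. Since $\tilde F$ and $\tilde F'$ are independent,
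$$\mathbb E|F-F'|\ge\mathbb E|\tilde F-\mathbb E\tilde F|-\tfrac14\ge\mathbb E|F-\mathbb EF|-\tfrac12\ge\tfrac12-\Delta .$$
Hence $\mathbb E\max(F,F')\ge1/4-3\Delta/2$. For an integer $A$, go from $(-A,0)$ to $(A+1,0)$ through the better of the two passages. By independence of disjoint slabs,
$$0\ge\mathbb EF_{2A+1}\ge\tfrac14-\tfrac32\Delta-2A\Delta-18R^2/A.$$
Taking $A\ge144R^2$ gives $\Delta\ge c$. ∎

### 5.3 Proof of Proposition 12

We exclude four events, each of conditional probability at most $\eta/4$ given $\mathcal F_1$.

*Step 1: preparation.* By Proposition 5, there are $K$ and $R'\ge R$ such that the following hold outside a first event, which is independent of $\mathcal F_1$.

- For $1\le l\le k+1$ and $x,y\in B(R)$, we have $H(t_{l-1},x;t_l,y)\ge-K$.
- Geodesics from $\{1\}\times B(R)$ to $\{2\}\times B(R)$ stay in $B(R')$.

Fix $l\le k$. Call a path on $[t_l,t_{l+1}]$ *admissible* if it stays in $B(R)$ and has excess at least $-K$. By Lemma 10(b), there is none with probability at least $c_1$. In particular, an admissible path must collect a point of $\Pi$, since otherwise it would be admissible in every configuration.

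Let $N$ be the largest number of admissible paths that collect pairwise disjoint sets of points. It is independent of $\mathcal F_1$, and $\mathbb EN\le1/c_1$ by the BK inequality.

Take $M,\rho$ from Lemma 10(a), with $\tau=1/(2k)$ and probability $\eta'=c_1\eta/(4k)$. The *grid times* of $[t_{l-1},t_l]$ are the times $t_{l-1}+i/(2kM)$, $0\le i\le M$.

*Step 2: no rival follows a geodesic closely.* Call a finite time-ordered chain $\zeta\subset\Pi$ a *candidate* if:

- exactly one of its points has time larger than $t_l$;
- $\zeta$ is an initial segment of the sequence of points collected by a geodesic from the origin to time $t_{l+1}$ whose restriction to $[t_l,t_{l+1}]$ is admissible.

The chain $\zeta$ determines this geodesic on $[0,t_l]$. Geodesics to points of $\Pi$ are unique, so the geodesics of distinct candidates share no point of $\Pi$ after $t_l$. Hence there are at most $N$ candidates.

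For a deterministic weighted chain $\zeta$, let $A_\zeta$ be the event that $\zeta$ is a candidate in $\Pi\cup\zeta$. Let $S_\zeta$ be the event that some path on $[t_{l-1},t_l]$ has excess at least $-K$ in $\Pi$ and is, at all grid times, within $\rho$ of the polygonal line from the origin through $\zeta$.

The event $S_\zeta$ is increasing, depends only on the slab $(t_{l-1},t_l]$, and has probability at most $\eta'$. The event $A_\zeta$ is decreasing in the points of this slab, because deleting points off a geodesic leaves it a geodesic. Condition on the complement of the slab and apply the Harris inequality. For any $E\in\mathcal F_1$,
$$\mathbb P(A_\zeta\cap S_\zeta\cap\{\Pi\cup\zeta\in E\})\le\eta'\,\mathbb P(A_\zeta\cap\{\Pi\cup\zeta\in E\}).$$
Integrating over chains of all lengths with the Mecke formula, we get
$$\mathbb E\big[\mathbf 1_E\,\#\{\text{candidates }\zeta:\ \Pi\setminus\zeta\in S_\zeta\}\big]\le\eta'\,\mathbb E[\mathbf 1_EN]\le\frac{\eta}{4k}\mathbb P(E).$$
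The second excluded event is that, for some $l\le k$, there is a candidate $\zeta$ with $\Pi\setminus\zeta\in S_\zeta$.

*Step 3: distant rivals give near ties.* Let $r<\rho$ be small, with $\tau(r)<1/(2kM)$. The third excluded event is the failure of Lemma 9, with radius $R'$, at one of the times $t_1,\dots,t_k,2$. Fix an $r$-net of $B(R)$ with $O(r^{-d})$ points.

Suppose that none of the three events occurs, but that the conclusion fails for some $\gamma$. Then for each $l\le k$ there is a geodesic $\gamma_l$ from the origin that ends within $r$ of $\gamma(t_l)$ at time $t_l$. From time $1$ on it stays in $B(R)$, and it shares no point of $\Pi$ with $\gamma$ after time $1$.

By Step 1, $\gamma$ supplies a candidate, and $\gamma_l$ has excess at least $-K$ on $[t_{l-1},t_l]$. By Step 2, there are a grid time $u_l\in[t_{l-1},t_l)$ and a coordinate vector $e_l$ such that
$$|e_l\cdot(\gamma_l(u_l)-\gamma(u_l))|\ge\rho/\sqrt d.\tag{9}$$

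Let $z$ be a point of the net within $r$ of $\gamma(2)$. We build $k+1$ paths on $[1,2]$ with Lemma 9.

- The path $\pi^0$ is $\gamma$, with its final point moved to $z$.
- For $1\le l\le k$, the path $\pi^l$ follows $\gamma_l$, with its final point moved to $\gamma(t_l)$, and then follows $\pi^0$.

Let $\Phi(\pi)=h_1(\pi(1))+H(\pi)$, on the paths from $\{1\}\times B(R)$ to $(2,z)$. Moving final points of geodesics from $z$ to $\gamma(2)$ shows that $\sup\Phi\le h_2(\gamma(2))+r^\beta$. Also $\Phi(\pi^0)\ge h_2(\gamma(2))-r^\beta$.

Moving the final point of $\gamma|_{[0,t_l]}$ shows that $h_{t_l}(\gamma_l(t_l))\ge h_{t_l}(\gamma(t_l))-r^\beta$. Hence $\Phi(\pi^l)\ge\Phi(\pi^0)-2r^\beta$. All $k+1$ paths are thus $4r^\beta$-optimal.

They agree at times $7/4$ and $2$. Moreover $\pi^l(u_l)=\gamma_l(u_l)$, and $\pi^l(u_{l'})=\pi^0(u_{l'})$ for $l'>l$. By (5) and (9), the vectors $\ell(\pi^l)-\ell(\pi^0)$ form a triangular matrix whose diagonal entries have modulus at least $2\rho/\sqrt d$. All the $\ell(\pi^l)$ are bounded in terms of $R$ and $k$. So the simplex they span contains a ball whose radius does not depend on $r$ or $n$.

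Condition on $\mathcal F_1$, which fixes $h_1$. Apply Lemma 11, and sum over $z$ and over the at most $(Md)^k$ choices of $(u_l,e_l)_l$. The existence of such paths, which is the fourth excluded event, has conditional probability at most $Cr^{k\beta-d}$. Since $k\beta>d$, this is below $\eta/4$ for small $r$. ∎

### 5.4 Proof of Proposition 13

*Step 1: the distant future.* We claim that, for a constant $K_1$, the following has probability at least $1/2$:
$$H(0,y;z)\le H(0,0;z)+K_1+|y|^2/32\quad\text{for all }y\text{ and all }z=(t,x'),\ t\ge2,\ |x'|\le3t.\tag{10}$$
Introduce the auxiliary source $o=(-64,0)$. By (4), Lemma 8(a) and Proposition 5, the following hold together with probability at least $1/2$.

- For every such $z$, a geodesic from $o$ to $z$ is at time $1$ at a point $y'\in B(C)$.
- For all $y'\in B(C)$, we have $H(o;1,y')\le C'$ and $H(0,0;1,y')\ge-C'$.
- For all $y$, we have $H(o;0,y)\ge-C'-|y|^2/32$.

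Then
$$H(o;0,y)+H(0,y;z)\le H(o;z)\le C'+H(1,y';z)\le2C'+H(0,0;z),$$
which proves the claim.

Let $\tau\le1$ be a power of two, to be chosen below. Let $\mathcal V$ be the event (10) translated in time by $\tau$. It depends only on times after $\tau$, and it covers all the points $z$ of the proposition.

*Step 2: localization.* Let $\mathcal U$ be the decreasing event that
$$H(a,x;b,y)\le K_1+|x|^2/16-|y-x|^2/4\quad\text{for all }0\le a<b\le\tau\text{ and all }x,y.$$
We have $H(a,x;b,y)\le H(a,x;2,y)-H(b,y;2,y)$. So by Proposition 5, after increasing $K_1$, we have $\mathbb P(\mathcal U)\ge7/8$ for every $\tau$. Let $\mathcal A$ be the event that some path from $(0,0)$ to $(\tau,0)$ inside $B(r/2)$ has excess at least $-1$.

Assume $\mathcal U\cap\mathcal V\cap\mathcal A$. Let $x$ be a maximizer, and let $y$ be the position at time $\tau$ of a geodesic from $(0,x)$ to $z$. Comparison with the route through $(0,0)$ and $(\tau,0)$ gives
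$$-1\le K-\frac{|x|^2}4+H(0,x;\tau,y)+K_1+\frac{|y|^2}{32}\le K+2K_1-\frac{|x|^2+|y-x|^2}8 .$$
Hence $x$ and $y$ are bounded, and $H(0,x;\tau,y)\ge-K_2$. Applying $\mathcal U$ before and after an intermediate time shows that the geodesic stays in a ball $B(R)$ on $[0,\tau]$. The constants $K_2$ and $R$ do not depend on $\tau$.

*Step 3: a barrier with one opening.* Let $\mathcal U'$ be the decreasing event that every path on $[0,\tau]$ in $B(R)$ with $D_0(\pi)\ge r/2$ has excess below $-K_2$. Apply Lemma 4 with $m=\tau n$, $T=s(n)$, radius $R/\sqrt\tau$, and $\tau^{-1/8}$ in place of $K$. It gives
$$H(\pi)\le34\tau^{-1/4}-\tau^{-1/2}D_0(\pi)$$
with probability tending to $1$ as $\tau\to0$. Also $\mathbb P(\mathcal A)\to1$, by (2) and Proposition 5 at scale $\tau n$. Fix $\tau$ so that $\mathbb P(\mathcal U\cap\mathcal U'\cap\mathcal A)\ge1/2$ for all large $n$.

Let $\mathcal B$ be the event that no path on $[0,\tau]$ inside $B(R)\setminus B(r/2)$ has excess at least $-K_2$. By Lemma 10(b), $\mathbb P(\mathcal B)\ge c_1$.

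Condition on $\Pi$ in $[0,\tau]\times B(r/2)$. This determines $\mathcal A$ and is independent of $\mathcal B$. The events $\mathcal B,\mathcal U,\mathcal U'$ are decreasing in the remaining points. By the Harris inequality and the independence of $\mathcal V$, all five events hold with probability at least $c_1/4$.

On their intersection, the geodesic of Step 2 moves less than $r/2$ during $[0,\tau]$, by $\mathcal U'$. It meets $B(r/2)$, by $\mathcal B$. So it starts in $B(r)$. ∎

### 5.5 Proof of Theorem 1

*Step 1: favourable scales.* We first show that, for a large $K$,
$$\mathbb P\big(\#\{j\le J:\ j\text{ is not }K\text{-good}\}\ge(d+1)J/p\big)\le C2^{-(d/2+1/4)J}.\tag{11}$$
Let $U_i$ be the largest value of $|i-j|$ for which $\mathcal E_{ij}$ fails, with $U_i=-\infty$ if there is none. Put $p'=(1-4\varepsilon)p$. By (4), $\mathbb E2^{p'U_i}\le4\eta_K$. Also by (4), the probability that some $\mathcal E_{ij}$ fails with $j\le J$ and $i>2J$ is at most $C2^{-pJ/2}$.

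Let $N$ be the number of integers covered by the intervals $[i-U_i,i+U_i]$ with $i\le2J$. Select an index with the largest $U_i\ge0$, discard the indices within distance $3$ of it, and repeat. This gives a $4$-separated set $I$ with $N\le\sum_{i\in I}(2U_i+7)$.

Along any fixed $4$-separated set, the $U_i$ depend on disjoint slabs and are independent. Summing over all such sets gives
$$\mathbb E2^{p'N/2}\le(1+C\eta_K)^{2J+1}.$$
Since $(1-4\varepsilon)(d+1)>d+0.9$, Markov's inequality proves (11) for large $K$.

Fix this $K$. By Lemma 8(a), there are constants $R_1$ and $R\ge R_1+1$ with the following properties at every $K$-good $j\ge2$, in $2^j$-units.

- Geodesics from the origin to $(t,x)$, with $t\ge2$ and $|x|\le t$, stay in $B(R_1)$ up to time $2$.
- Geodesics from the origin to $[1,2]\times B(R_1+1)$ stay in $B(R)$.

Apply Proposition 12 with this $R$ and a small $\eta$. It provides $r$ and events $\mathcal G_j$ at the large regular scales $2^j$. By successive conditioning, the probability that at least $J/(4p)$ of those with $j\le J$ fail is at most $2^{J+1}\eta^{J/(4p)}$.

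Call $j$ *favourable for* $\theta$ if $2^j$ is a large regular scale and, in the frame $\theta$, $j$ is $K$-good and $\mathcal G_j$ holds. For $\eta$ small, Lemma 7(a) and (11) give, for every $\theta$,
$$\mathbb P\big(\text{no }j\in[J/(4p),J]\text{ is favourable for }\theta\big)\le C2^{-(d/2+1/4)J}.\tag{12}$$
The set $\Gamma_J=J^{-1}2^{-\lceil J/2\rceil}\mathbb Z^d\cap B(J)$ has at most $CJ^{2d}2^{dJ/2}$ points. By the Borel–Cantelli lemma, a.s. for all large $J$, every $\theta\in\Gamma_J$ has a favourable index in $[J/(4p),J]$.

*Step 2: repeated chances to contain a cone.* For integers $i,N\ge1$, let $v$ be the $i$-th closest point to the origin among the points of $\Pi$ with time in $(0,N]$. It is $\mathcal F_N$-measurable, and it suffices to treat these countably many choices.

Consider a time $t=2^jt_l$, where $2^j>N$ is large and regular and $1\le l\le k$. Let $Q_t(\theta)\in\mathcal F_t$ be the following event, written in the frame $\theta$ and in $2^j$-units: there is a rational $x_0\in B(R)$ such that
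$$x_0+B(r/2)\subset\mathcal C_{t_l}(v),\qquad h_{t_l}(x)\le h_{t_l}(x_0)+C_{K,R}-|x-x_0|^2/4\quad\text{for all }x.$$
On $Q_t(\theta)$, apply Proposition 13 at the first such $x_0$, with radius $r/2$. When its event occurs, all sufficiently late points whose slope has norm at most $1$, in this frame and these units, are reached through $\mathcal C_{t_l}(v)$. Therefore
$$\mathbb P\big(\theta\in\Sigma^\circ(v)\mid\mathcal F_t\big)\ge c_2\mathbf 1_{Q_t(\theta)}.\tag{13}$$

The unit of slope at scale $2^j$ is $w(2^j)/2^j\ge c2^{-j/2}$. Suppose that $j$ is favourable for $\theta$, and that $\Sigma(v)$ contains a point at distance less than this unit from $\theta$. Then, in the frame $\theta$ and in $2^j$-units, some geodesic $\gamma$ through $v$ stays in $B(R_1)$ up to time $2$.

By Proposition 12, for some $l$ the geodesics to all points of $\gamma(t_l)+B(r)$ at time $t_l$ meet $\gamma$ after $v$. So these points belong to $\mathcal C(v)$. With Lemma 8(b), we conclude that
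$$Q_{2^jt_l}(\theta)\text{ holds for some }l\le k.\tag{14}$$

*Step 3: two zero-one arguments.* Let $O$ be an open ball with rational centre and radius, and suppose that $\Sigma(v)$ meets $O$. For every large $J$, approximate a point of $\Sigma(v)\cap O$ by a point $\theta\in\Gamma_J\cap O$. The error is $O(2^{-J/2}/J)$, which is less than the unit of slope at every $j\le J$. By Step 1, (14) and (13),
$$\mathbb P\big(\Sigma^\circ(v)\cap O\ne\emptyset\mid\mathcal F_t\big)\ge c_2$$
for arbitrarily large $t$. By Lévy's zero-one law, $\Sigma^\circ(v)$ meets $O$. This holds a.s. for all such $O$. Since $\Sigma(v)$ is closed and contains $\Sigma^\circ(v)$, it is the closure of $\Sigma^\circ(v)$.

Next fix a deterministic $\theta$. By (12), a.s. it has infinitely many favourable indices. The same argument gives $\mathbb P(\theta\in\Sigma(v)\setminus\Sigma^\circ(v))=0$. By Fubini's theorem, $\Sigma(v)\setminus\Sigma^\circ(v)$ a.s. has measure zero.

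*Step 4: conclusion.* By (4), a.s. the index $2$ is $K'$-good for some random $K'$. Write $v=(t_v,x_v)$. For $(t,x)\in\mathcal C(v)$ with $t\ge4$, Lemma 8(a) gives
$$|x_v-t_vx/t|\le C(1+|x|/t)^\varepsilon$$
with a random constant $C$. So the sets $\mathcal C_t(v)/t$ are uniformly bounded for $t\ge4$. Thus $\Sigma(v)$ is compact, and it is nonempty exactly when $\mathcal C(v)$ survives. In that case $\Sigma^\circ(v)$ is nonempty by Step 3, so the cluster contains a cone.

For large $t$, the set $\mathcal C_t(v)/t$ lies in any given neighbourhood of $\Sigma(v)$ and contains any given compact subset of $\Sigma^\circ(v)$. By Step 3, it converges to $\Sigma(v)$ in Hausdorff distance and in measure. In particular,
$$t^{-d}\,\mathrm{Leb}(\mathcal C_t(v))\to\mathrm{Leb}(\Sigma(v))\in(0,\infty).\qquad∎$$

### 5.6 Proof of Theorem 2

The first assertion was established in Steps 3 and 4 above.

For the second, consider geodesics from the origin to points $(t,x)$ with $t\to\infty$ and $x/t\to\theta$. By (12), a.s. infinitely many indices $j$ are $K$-good in the frame $0$. Let $n=2^j\to\infty$ along them. Since $w(n)/n\to0$ by Lemma 6, Lemma 8(a) gives
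$$\sup_{n\le u\le t}|\gamma(u)/u-x/t|\to0,\tag{15}$$
uniformly over these geodesics $\gamma$.

When $t\ge2n$, the event $\mathcal E_{jj}$ then gives $|F(n,\gamma(n);2n,\gamma(2n))|=O(n^{\nu+\varepsilon})=o(n)$. If $\gamma$ collected no point during $(n,2n]$, this value of $F$ would be $-\mu n$. So $\gamma$ collects a point in each of these intervals, once $n$ is large.

On each bounded time interval the geodesics stay in a bounded region, which contains finitely many points of $\Pi$. A diagonal extraction therefore yields an infinite branch, and its slope is $\theta$ by (15). If all the geodesics pass through $v$, so does the branch. Conversely, the slope of a branch through $v$ belongs to $\Sigma(v)$. This proves the second assertion.

Applied to the points $(t,t\theta)$, the same construction shows that every $\theta$ belongs to the trace of a child of the origin. For distinct children $v,v'$, the sets $\Sigma^\circ(v)$ and $\Sigma^\circ(v')$ are disjoint. Otherwise the two clusters would share a cone, and hence a point of $\Pi$ with two geodesics. So $\Sigma(v)\cap\Sigma(v')$ has measure zero. The traces are compact and cover $\mathbb R^d$, so infinitely many are nonempty. This proves the third assertion.

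Finally let $d=1$, and suppose that three infinite branches have slope $\theta$. Two branches cannot meet again after they split, since a later point of $\Pi$ would have two geodesics. So the three branches are eventually strictly ordered. Let $v$ be a late vertex of the middle one. For the same reason, a geodesic from the origin through $v$ cannot meet either outer branch after $v$. Hence $\Sigma(v)=\{\theta\}$, which contradicts Theorem 1. ∎
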